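\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\msg}{msg}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\title{\large THE \(p\)-SATURATION INDEX OF WELTER'S GAME \\
AND THE CONSTITUENTS OF DEGREE PRIME TO \(p\) \\
FOR SYMMETRIC GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
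Irie proved that the Sprague-Grundy function of a \(p\)-saturation of Welter's game is given by a base-\(p\) hook formula \(\psi\), and that every partition \(\lambda\) contains a partition \(\mu\) with \(|\mu|=\psi(\mu)=\psi(\lambda)\).
We obtain sharp forms of both statements for every integer \(p\ge 2\):
(1) the formula already holds when at most \(p-1\) coins may be moved in a turn, so the \(p\)-saturation index of the game with \(m\) coins is \(\min(p,m+1)\);
(2) the largest size of a partition \(\mu\subset\lambda\) with \(|\mu|=\psi(\mu)\) is given by an explicit recursion on the residue counts of \(\lambda\).
When \(p\) is a prime, (2) determines all \(n\) for which the restriction to \(\Sym(n)\) of the irreducible representation indexed by \(\lambda\) has a constituent of degree prime to \(p\).
\end{abstract}

\section{Introduction}
\subsection{Welter's game}
A position in Welter's game \(\cW^m\) consists of \(m\) coins on distinct squares \(x^1,\ldots,x^m\in\NN=\{0,1,2,\ldots\}\).
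A turn consists of shifting one coin to a smaller unoccupied square, and a player with no legal turn loses.
If we count the unoccupied squares below each coin, we get the parts of a partition, and a turn removes a hook from this partition.
Welter \cite{Welter} and Sato \cite{Sato} found the Sprague-Grundy function of the game.

Their result can be stated in terms of hook lengths.
For a partition \(\lambda\) and a positive integer \(Q\), let \(w_Q(\lambda)\) be the number of hooks of \(\lambda\) with length divisible by \(Q\).
Fix an integer \(p\ge2\), not necessarily prime, and put
\[
 \psi(\lambda)=\sum_{L\in\NN}\bigl(w_{p^L}(\lambda)\bmod p\bigr)\,p^L .
\]
For \(p=2\), this is the Sprague-Grundy number of \(\lambda\) in Welter's game.
We call \(\lambda\) \emph{full} if \(\psi(\lambda)=|\lambda|\).
Let \(\rho^\lambda\) be the irreducible representation of \(\Sym(|\lambda|)\) indexed by \(\lambda\).
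For a prime \(p\), a theorem of Macdonald \cite{Macdonald} says that \(\lambda\) is full exactly when \(p\) does not divide the degree of \(\rho^\lambda\).

Irie \cite{Irie} constructed, for every \(p\), a game whose Sprague-Grundy function is \(\psi\), and used it to locate full partitions inside a given one.
His work leaves two quantities undetermined: the number of coins that must be movable in one turn, and the largest size of a full subpartition.
In this paper we determine both.

\subsection{\(p\)-Saturations}
We allow several strips of squares.
Let \(\bfm=(m_1,\ldots,m_r)\) and \(m=m_1+\cdots+m_r\).
A position \(X=(x^1,\ldots,x^m)\) has \(m_j\) coins on the \(j\)th strip, and coins on the same strip occupy distinct squares.
It determines \(r\) partitions \(\lambda^1,\ldots,\lambda^r\), and we put
\[
 \psi(X)=\psi(\lambda^1)\oplus\cdots\oplus\psi(\lambda^r),
\]
where \(\oplus\) is addition without carry in base \(p\).
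Let \(\ord(x)\) be the largest \(L\) with \(p^L\mid x\), where \(\ord(0)=\infty\).
For \(k\ge1\), a position \(Y=(y^1,\ldots,y^m)\) is an option of \(X\) in the game \(\cW^{\bfm}_{p,k}\) if \(y^i\le x^i\) for all \(i\), the number of \(i\) with \(y^i\ne x^i\) lies between \(1\) and \(k-1\), and
\begin{equation}\label{eq:rule}
 \ord\Bigl(\sum_{i}(x^i-y^i)\Bigr)=\min_i\ \ord(x^i-y^i).
\end{equation}

For one strip, this is the game \(\cW^m_{p,k}\) of \cite{Irie}.
It is a \emph{\(p\)-saturation} of \(\cW^m\) if its Sprague-Grundy function agrees with that of \(\cW^m_{p,m+1}\), and the least such \(k\) is the \emph{\(p\)-saturation index} \(\sat_p(\cW^m)\).
The main theorem of \cite{Irie} states that \(\cW^m_{p,m+1}\) has Sprague-Grundy function \(\psi\), and that every \(\lambda\) contains a full partition of size \(\psi(\lambda)\).
Irie later extended it to several strips, again with no limit on the number of coins moved \cite{IrieCalm}.
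He also observed that
\[
 \min(p,m+1)\le\sat_p(\cW^m)\le m+1,
\]
and left the value open for \(3\le p\le m\) \cite[Section 1.2]{Irie}.
As far as we know, no upper bound independent of \(m\) has been obtained for any \(p\ge3\).

\subsection{Main results}
\begin{thm}\label{thm:sat}
The Sprague-Grundy function of \(\cW^{\bfm}_{p,k}\) is \(\psi\) if and only if \(k\ge\min(p,m+1)\).
In particular,
\[
 \sat_p(\cW^m)=\min(p,m+1).
\]
\end{thm}

As in \cite{Irie}, let \(\msg(\lambda)\) be the largest size of a full partition contained in \(\lambda\).
Besides \(\msg(\lambda)\ge\psi(\lambda)\), the following bound is proved in \cite[Section 3.2]{Irie}; see also \cite{IrieRIMS}.
If \(w_{p^N}(\lambda)-p\,w_{p^{N+1}}(\lambda)>p\), then \(\msg(\lambda)\) is at least the number obtained from \(\psi(\lambda)\) by raising the digits in places \(0,\ldots,N\) to \(p-1\).

To give the exact value, let \(H(\lambda)\) be the largest hook length of \(\lambda\), with \(H(\emptyset)=0\).
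For \(i\in\ZZ/Q\ZZ\), let \(c^Q_i(\lambda)\) be the number of nodes \((a,b)\) of \(\lambda\) with \(b-a\equiv i\pmod Q\).
Clearly \(\msg(\emptyset)=0\).

\begin{thm}\label{thm:msg}
Let \(\lambda\) be a non-empty partition, let \(q\) be the power of \(p\) with \(q\le H(\lambda)<pq\), and let \(s=\min_i c^q_i(\lambda)\).
\begin{enumerate}
\item[\textup{(1)}] Suppose that \(s<p\). Among the partitions \(\nu\) with \(c^q_i(\nu)\le c^q_i(\lambda)-s\) for all \(i\), there is one, \(\gamma\), that contains all the others. It satisfies \(H(\gamma)<q\), and
\[
 \msg(\lambda)=sq+\msg(\gamma).
\]
\item[\textup{(2)}] Suppose that \(s\ge p\). Then \(\msg(\lambda)=pq-1\), unless \(q>1\) and one of the following holds, in which case \(\msg(\lambda)=pq-p\):
\begin{enumerate}
\item[\textup{(E1)}] \(\lambda\) arises from a hook partition of size \(q/p\) by replacing every node with a \(p\times p\) square;
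\item[\textup{(E2)}] \(p=2\), and \(\lambda\) has exactly two rows or exactly two columns.
\end{enumerate}
\end{enumerate}
Moreover, \(\msg(\lambda)=\max\{\psi(\mu):\mu\subset\lambda\}\), and \(\lambda\) contains a full partition of every size from \(0\) to \(\msg(\lambda)\).
\end{thm}

Macdonald's theorem and the branching rule now give the following.

\begin{cor}
Let \(p\) be a prime and \(1\le n\le|\lambda|\).
The restriction of \(\rho^\lambda\) to \(\Sym(n)\) has an irreducible constituent of degree prime to \(p\) if and only if \(n\) is at most the number \(\msg(\lambda)\) computed in Theorem \ref{thm:msg}.
\end{cor}

When \(\rho^\lambda\) itself has degree prime to \(p\), such constituents for \(n=|\lambda|-1\) were counted by Ayyer, Prasad and Spallone \cite{APS} for \(p=2\), and studied by Giannelli, Law and Martin \cite{GLM} for all primes.

\begin{exm}
For \(p=3\) and \(\lambda=(4,2)\), we have \(q=3\), the residue counts are \((3,1,2)\), and \(\gamma=(1,1)\). Hence \(\msg(\lambda)=3+2=5\).
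For \(p=2\) and \(\lambda=(4,3,2,1)\), we have \(q=4\) and the residue counts are \((2,3,2,3)\). Hence \(\msg(\lambda)=7\), whereas the two earlier bounds give \(0\) and \(1\).
\end{exm}

Our proofs do not use the main theorem of \cite{Irie}, and so they also give a new proof of it.

\subsection{Organization}
Section 2 collects standard facts on games, runners and residues.
Section 3 constructs hook removals that have a prescribed effect on the digits of \(\psi\).
In Section 4, both theorems are deduced from three lemmas.
The first of these is proved in Section 5, and the other two in Section 6.

\section{Preliminaries}
\subsection{Notation and games}
We write \(x_L\) for the digit of \(x\in\NN\) in place \(L\) in base \(p\), and \(\ominus\) for the subtraction that inverts \(\oplus\).
The indicator function of a set \(A\) is \(\one_A\).
A function \(\phi\) from the positions of a game to \(\NN\) is the Sprague-Grundy function if and only if the following hold for every position \(X\):
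\begin{description}
\item[\textnormal{(SG1)}] no option \(Y\) of \(X\) has \(\phi(Y)=\phi(X)\);
\item[\textnormal{(SG2)}] for \(0\le g<\phi(X)\), some option \(Y\) of \(X\) has \(\phi(Y)=g\).
\end{description}

\subsection{Maya diagrams and runners}
A reference for this subsection is \cite{Olsson}.
A \emph{Maya diagram} is a set \(A\subset\ZZ\) that contains all sufficiently small integers and no sufficiently large ones.
Its elements are \emph{beads}, and the other integers are \emph{holes}.
Its \emph{charge} is \(\ch(A)=|A\cap\NN|-|\ZZ_{<0}\setminus A|\).
The numbers of holes below the beads form a partition \(\lambda(A)\), and we write \(w_Q(A)\) and \(\psi(A)\) for \(w_Q(\lambda(A))\) and \(\psi(\lambda(A))\).
Translating \(A\) by \(n\) adds \(n\) to the charge and does not change \(\lambda(A)\).
A hook of length \(a-b\) corresponds to a bead \(a\) and a hole \(b<a\), and it is removed by moving the bead to the hole.
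A strip of Welter's game becomes a Maya diagram when beads are added at all negative integers; these extra beads can never move.
For a hole \(b\) and a bead \(a\), we have
\begin{equation}\label{eq:size}
 |\lambda(A\cup\{b\})|=|\lambda(A)|+b-\ch(A),\qquad
 |\lambda(A\setminus\{a\})|=|\lambda(A)|-a+\ch(A)-1.
\end{equation}

A \emph{\(Q\)-runner} is a residue class \(R\) modulo \(Q\), which we identify with its representative in \(\{0,\ldots,Q-1\}\).
Put
\[
 A_R=\{x:Qx+R\in A\},\qquad \hgt(R)=Q\ch(A_R)+R.
\]
We call \(\hgt(R)\) the \emph{height} of \(R\), and we write \(\hgt_Q(x)\) for the height of the \(Q\)-runner containing \(x\).
Distinct runners have distinct heights; we say that \(R\) is \emph{above} \(S\) if \(\hgt(R)>\hgt(S)\).
The diagram \(\{x:x<\hgt_Q(x)\}\) represents the \emph{\(Q\)-core} of \(\lambda(A)\).
This core has size \(|\lambda(A)|-Qw_Q(A)\), and it is empty exactly when the heights are \(Q\) consecutive integers.
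We have \(\ch(A)=\sum_R\ch(A_R)\) and \(w_{QQ'}(A)=\sum_Rw_{Q'}(A_R)\). In particular, for \(Q=p^N\),
\begin{equation}\label{eq:quot}
 \lfloor\psi(A)/p^N\rfloor=\bigoplus_R\psi(A_R).
\end{equation}
Taking \(N=1\) and using induction, we see that \(\psi(\lambda)\le|\lambda|\) and \(\lfloor\psi(\lambda)/p\rfloor\le w_p(\lambda)\).

Suppose that \(B\) arises from \(A\) by deleting a set \(U\) of beads and filling a set \(V\) of holes, where \(|U|=|V|\).
Let \(v(R)=|V\cap R|-|U\cap R|\).
The height of \(R\) increases by \(Qv(R)\). Applying \eqref{eq:size} to each \(A_R\) and using \(\sum_R\binom{v(R)}2=\frac12\sum_Rv(R)^2\), we get
\begin{equation}\label{eq:change}
 w_Q(B)-w_Q(A)=\sum_{x\in V}\frac{x-\hgt_Q(x)}Q-\sum_{x\in U}\frac{x-\hgt_Q(x)}Q-\frac12\sum_Rv(R)^2,
\end{equation}
where the heights are those of \(A\).
If every bead stays on its \(Q\)-runner, then \(w_Q\) therefore changes by \((|\lambda(B)|-|\lambda(A)|)/Q\).

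\subsection{Residues}
The node \((a,b)\) lies on the \emph{diagonal} \(b-a\).
Let \(D_n\) be the number of nodes of \(\lambda\) on the diagonal \(n\), and let \(A\) be the Maya diagram of \(\lambda\) with charge \(0\).
Adding a node on the diagonal \(n\) moves a bead from \(n-1\) to \(n\), so
\begin{equation}\label{eq:addrem}
 \one_A(n-1)-\one_A(n)=\delta_{n,0}+D_{n-1}-2D_n+D_{n+1}.
\end{equation}
The left-hand side is \(1\) if this diagonal has an addable node, \(-1\) if it has a removable node, and \(0\) otherwise.
Comparing \(A\) with \(\ZZ_{<0}\) in \eqref{eq:change} gives the well-known formula (see \cite{Fayers})
\begin{equation}\label{eq:weight}
 w_Q(\lambda)=c^Q_0(\lambda)-\frac12\sum_{i\in\ZZ/Q\ZZ}\bigl(c^Q_i(\lambda)-c^Q_{i+1}(\lambda)\bigr)^2 .
\end{equation}
We write \(c^Q(\lambda)\) for the vector of residue counts, and \(c^Q(\lambda)+s\) for the result of adding \(s\) to every entry.
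If \(\nu\) is the \(q\)-core of \(\mu\), then \(c^q(\mu)=c^q(\nu)+w_q(\mu)\).
For arbitrary \(\mu\) and \(\nu\), \eqref{eq:weight} shows that
\begin{equation}\label{eq:shift}
 c^q(\mu)=c^q(\nu)+s\quad\Longrightarrow\quad w_Q(\mu)=w_Q(\nu)+sq/Q\ \text{ for all }Q\mid q.
\end{equation}

\section{Moves between runners}
\subsection{Transferring a bead}
The proof of the next lemma repeatedly passes to a runner on which one diagram has more beads than the other.
This idea comes from \cite[Section 5]{Irie}.
Here we translate the diagrams at each step, which lets us keep the higher digits exactly fixed.

\begin{lem}\label{lem:transfer}
Let \(A\) and \(B\) be Maya diagrams, and let \(\Psi=\psi(A)\oplus\psi(B)\).
\begin{enumerate}
\item[\textup{(1)}] There are a bead \(a\) of \(A\) and a hole \(b\) of \(B\) such that
\[
 b-\ch(B)\le a-\ch(A)+1\quad\text{and}\quad\psi(A\setminus\{a\})\oplus\psi(B\cup\{b\})=\Psi.
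\]
\item[\textup{(2)}] If \(\lambda(A)\) and \(\lambda(B)\) have different \(p\)-cores, then there are a bead \(a\) of \(A\) and a hole \(b\) of \(B\) such that
\[
 b-\ch(B)\le a-\ch(A)\quad\text{and}\quad\psi(A\setminus\{a\})\oplus\psi(B\cup\{b\})=\Psi\ominus1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that \(R\) is a \(p\)-runner with \(\ch(A_R)>\ch(B_R)\), and that (1) holds for \(A_R\) and \(B_R\).
The bead and hole that it provides correspond to a bead \(a\in R\) of \(A\) and a hole \(b\in R\) of \(B\) with \(b\le a\).
By \eqref{eq:quot}, deleting \(a\) and filling \(b\) does not change the digits of \(\Psi\) in places \(L\ge1\).
By \eqref{eq:size}, it changes the digit in place \(0\) by \(\ch(A)-\ch(B)-1\) modulo \(p\).

Both assertions are invariant under translating \(A\) or \(B\).
We prove (1) by induction on \(|\lambda(A)|+|\lambda(B)|\).
If this sum is \(0\), take \(a=\ch(A)-1\) and \(b=\ch(B)\).
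Otherwise, arrange that \(\ch(A)=\ch(B)+1\).
A runner \(R\) as above exists, and the sum for \(A_R\) and \(B_R\) is smaller, so (1) follows.
For (2), arrange that \(\ch(A)=\ch(B)\).
Since the cores differ, a runner \(R\) as above again exists.
\end{proof}

For the rest of this section, fix \(A\) and \(q=p^N\). A \emph{runner} now means a \(q\)-runner.
Let \(\kappa(R)\) be the \(p\)-core of \(\lambda(A_R)\), and call \(R\) \emph{marked} if \(\kappa(R)\ne\emptyset\). Then
\begin{equation}\label{eq:digit}
 \psi(A)_N\equiv w_q(A)\equiv\sum_R|\kappa(R)|\pmod p.
\end{equation}
A \emph{move from \(R\) to \(S\)} is a hook removal that takes a bead in \(R\) to a hole in \(S\).
It has \emph{type} \(j\in\{0,1\}\) if it lowers \(\psi(A)_N\) by \(j\) modulo \(p\) and changes no higher digit.

\begin{lem}\label{lem:moves}
Let \(R\) and \(S\) be runners.
\begin{enumerate}
\item[\textup{(1)}] If \(\hgt(R)>\hgt(S)+q\), then there is a move of type \(0\) from \(R\) to \(S\).
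\item[\textup{(2)}] If \(R\) is above \(S\) and \(\kappa(R)\ne\kappa(S)\), then there is a move of type \(1\) from \(R\) to \(S\).
\item[\textup{(3)}] If \(R\) is marked, then there is a move of type \(1\) from \(R\) to \(R\).
\end{enumerate}
\end{lem}

\begin{proof}
Apply the two parts of Lemma \ref{lem:transfer} to \(A_R\) and \(A_S\), with \(j=0\) and \(j=1\), respectively.
We obtain a bead \(a\in R\) and a hole \(b\in S\) with \(b-\hgt(S)\le a-\hgt(R)+(1-j)q\).
Thus \(b<a\), and the move has type \(j\) by \eqref{eq:quot}.

For (3), consider the heights of the \(p\)-runners of \(A_R\).
The \(p\) differences \(\hgt(i)-\hgt(i-1)\), where \(i\in\ZZ/p\ZZ\), are congruent to \(1\) modulo \(p\) and have sum \(0\).
If none exceeded \(p\), then one would be \(1-p\) and the others \(1\), and \(\kappa(R)\) would be empty.
So (1), applied to \(A_R\) with \(N=1\), gives a move of type \(0\) whose length is congruent to \(1\) modulo \(p\).
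It replaces \(\psi(A_R)\) by \(\psi(A_R)\ominus1\), as required.
\end{proof}

We call a move as in (3) a \emph{loop}.
A loop preserves all heights, changes \(\kappa(R)\), and replaces \(\psi(A)\) by \(\psi(A)\ominus p^N\).

\begin{rem}\label{rem:row}
Consider a move from \(R\) to \(S\ne R\).
It deletes one bead from the Maya diagram of \(\kappa(R)\) and adds one to that of \(\kappa(S)\).
Hence \(\kappa(R)\) can become empty only if it had at most one row, and \(\kappa(S)\) can become empty only if it had at most one column.
\end{rem}

\subsection{Displacements}
We now turn to the digits in places below \(N\). Let \(N\ge1\) and \(G=(\ZZ/p\ZZ)^N\).
A \emph{displacement} is an integer-valued function \(v\) on the runners with sum \(0\).
Let \([R\to S]\) be the displacement \(\one_{\{S\}}-\one_{\{R\}}\).
We assign it to every move from \(R\) to \(S\), and we add displacements along a sequence of moves.

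For \(0\le L<N\) and \(x\in R\), put \(f_L(R)=(x-\hgt_{p^L}(x))/p^L\bmod p\).
This depends only on the class of \(R\) modulo \(p^{L+1}\).
If \(R\equiv S\pmod{p^L}\), then \(f_L(S)-f_L(R)\equiv(S-R)/p^L\pmod p\).
Therefore \(R\equiv S\pmod{p^L}\) if and only if \(f_i(R)=f_i(S)\) for all \(i<L\).
In particular, \(f=(f_0,\ldots,f_{N-1})\) is a bijection from the set of runners to \(G\).
It is a base-\(p\) counterpart of the animating functions in Conway's treatment of Welter's game \cite[Chapter 13]{Conway}.

By \eqref{eq:change}, any rearrangement of beads that increases each \(\hgt(R)\) by \(qv(R)\) changes \(\psi(A)_L\) by
\begin{equation}\label{eq:Delta}
 \Delta_L(v)=\sum_Rv(R)f_L(R)-\frac12\sum_Cv(C)^2\ \in\ZZ/p\ZZ\qquad(0\le L<N).
\end{equation}
Here \(C\) runs over the classes modulo \(p^L\), and \(v(C)=\sum_{R\subset C}v(R)\).
Note that \(\Delta_L(v)\) depends only on the sums of \(v\) over the classes modulo \(p^{L+1}\).
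Let \(\Delta=(\Delta_0,\ldots,\Delta_{N-1})\).

\begin{lem}\label{lem:sigma}
For each \(d\in G\), there is a permutation \(\sigma\) of the runners such that \(\Delta([R\to S])=d\) if and only if \(S=\sigma R\).
It permutes the classes modulo \(p^L\) for each \(L\le N\).
If \(d\ne0\), then all its cycles have the same length \(\ell\), where \(\ell>1\) and \(\ell\mid p\).
If \(d_0\ne0\), then \(\sigma R\equiv R+d_0\pmod p\) and
\[
 f(\sigma R)=f(R)+e,\qquad e=(d_0,d_1+1,\ldots,d_{N-1}+1),
\]
and \(\ell\) is the order of \(e\) in \(G\).
\end{lem}

\begin{proof}
By \eqref{eq:Delta}, \(\Delta_L([R\to S])\) is \(f_L(S)-f_L(R)\) if \(R\equiv S\pmod{p^L}\), and it is \(f_L(S)-f_L(R)-1\) otherwise.
Define \(e\) by adding \(1\) to all coordinates of \(d\) after its first nonzero one, and let \(e=0\) if \(d=0\).
Then \(\Delta([R\to S])=d\) is equivalent to \(f(S)=f(R)+e\).
So \(\sigma\) is conjugate under \(f\) to translation by \(e\), and all the assertions follow.
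\end{proof}

In particular, \(\Delta([R\to S])\) is an injective function of either runner when the other is fixed.

\section{Proof of the main results}
\subsection{Sprague-Grundy numbers}
For a finite family \(\bA\) of Maya diagrams, let \(\psi(\bA)\) be the \(\oplus\)-sum of the values of \(\psi\) on its members.
The following lemma is proved in Section 5.

\begin{lem}\label{lem:key}
If \(0\le g<\psi(\bA)\) and \(g\not\equiv\psi(\bA)\pmod p\), then at most \(p-1\) successive hook removals turn \(\bA\) into a family on which \(\psi\) takes the value \(g\).
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sat} assuming Lemma \ref{lem:key}]
Suppose that \(X\) and \(Y\) are positions with \(p^M\mid x^i-y^i\) for all \(i\).
By \eqref{eq:change},
\begin{equation}\label{eq:calm}
 \psi(X)_L=\psi(Y)_L\ \text{ for }L<M,\qquad
 \psi(X)_M-\psi(Y)_M\equiv\sum_i\frac{x^i-y^i}{p^M}\pmod p.
\end{equation}
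Taking \(M=\min_i\ord(x^i-y^i)\), we obtain (SG1) from \eqref{eq:rule}.

Let \(k\ge\min(p,m+1)\) and \(0\le g<\psi(X)\).
Let \(M\) be the lowest place in which \(g\) and \(\psi(X)\) differ.
Form the family \(\bA\) of all the diagrams \(A_R\), where \(A\) is a strip of \(X\) and \(R\) is a \(p^M\)-runner.
By \eqref{eq:quot}, Lemma \ref{lem:key} applies to \(\bA\) and \(\lfloor g/p^M\rfloor\).
The resulting hook removals shift at most \(\min(p-1,m)\) coins of \(X\), each downwards by a multiple of \(p^M\).
Let \(Y\) be the position reached.
Then \(\psi(Y)=g\) by \eqref{eq:quot} and \eqref{eq:calm}.
Since \(\psi(X)_M\ne g_M\), \eqref{eq:calm} also shows that both sides of \eqref{eq:rule} equal \(M\).
Thus \(Y\) is an option of \(X\), and (SG2) holds.

For the converse, we use the example of \cite[Section 3.2]{Irie}, spread over several strips.
Let \(1\le k<\min(p,m+1)\), and write \(k=k_1+\cdots+k_r\) with \(0\le k_j\le m_j\).
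Choose \(X\) so that \(\lambda^j\) has \(k_j\) rows of length \(p\).
Then exactly \(k\) of the \(p\)-runners of \(X\) carry the partition \((1)\), the others carry \(\emptyset\), and \(\psi(X)=pk\).
Suppose that \(Y\) is an option with \(\psi(Y)=0\).
By \eqref{eq:rule} and \eqref{eq:calm}, every coin stays on its \(p\)-runner.
Since \(k<p\), all these runners must carry \(\emptyset\) in \(Y\).
This requires moving \(k\) coins, which is not allowed. Hence (SG2) fails.
\end{proof}

\subsection{Full subpartitions}
Let \(F(\lambda)=\max\{\psi(\mu):\mu\subset\lambda\}\), so that \(\msg(\lambda)\le F(\lambda)\).
The next two lemmas are proved in Section 6. Inequalities between vectors are taken entrywise.

\begin{lem}\label{lem:realize}
Let \(q\ge1\), \(s\ge0\) and \(c^q(\nu)+s\le c^q(\lambda)\).
Suppose that \(\nu=\emptyset\), or that \(c^q_j(\lambda)=s\) for some \(j\).
Then \(\lambda\) contains a partition \(\mu\) with \(c^q(\mu)=c^q(\nu)+s\).
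\end{lem}

\begin{lem}\label{lem:large}
Let \(\lambda\), \(q\) and \(s\) be as in Theorem \ref{thm:msg}, with \(q>1\) and \(s\ge p\).
If \textup{(E1)} or \textup{(E2)} holds, then \(\msg(\lambda)=F(\lambda)=pq-p\).
Otherwise, \(\lambda\) contains a full partition of size \(pq-1\).
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:msg} assuming Lemmas \ref{lem:realize} and \ref{lem:large}]
We show by induction on \(|\lambda|\) that \(\msg(\lambda)\) and \(F(\lambda)\) both have the stated value.
The nodes of \(\lambda\) occupy \(H(\lambda)\) consecutive diagonals, so \(s\ge1\).
No subpartition of \(\lambda\) has a hook of length at least \(pq\), so \(F(\lambda)\le pq-1\).
Case (2) therefore follows from Lemma \ref{lem:large} when \(q>1\).
When \(q=1\), it holds because every partition of size \(p-1\) is full.

Suppose that \(s<p\), and choose \(j\) with \(c^q_j(\lambda)=s\).
A partition \(\nu\) with \(c^q(\nu)+s\le c^q(\lambda)\) has no node of residue \(j\).
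All such partitions therefore lie within one set of \(q-1\) consecutive diagonals, and there the condition simply bounds the length of each diagonal.
So their union \(\gamma\) satisfies the same condition, and \(H(\gamma)<q\).
By the induction hypothesis, \(\msg(\gamma)=F(\gamma)\).

Let \(\mu\subset\lambda\), let \(\nu\) be its \(q\)-core, and let \(w=w_q(\mu)\).
Then \(c^q(\nu)+w\le c^q(\lambda)\), so \(w\le s\).
We have \(\psi(\nu)<q\), and \eqref{eq:shift} gives \(\psi(\mu)=wq+\psi(\nu)\).
If \(w<s\), then \(\psi(\mu)<sq\). If \(w=s\), then \(\nu\subset\gamma\).
Hence \(F(\lambda)\le sq+F(\gamma)\).

Conversely, let \(\nu\subset\gamma\) be full of size \(\msg(\gamma)\).
Lemma \ref{lem:realize} provides \(\mu\subset\lambda\) with \(c^q(\mu)=c^q(\nu)+s\).
Since \(H(\nu)<q\), \eqref{eq:shift} gives \(\psi(\mu)=sq+\psi(\nu)=sq+|\nu|=|\mu|\).
Hence \(\msg(\lambda)\ge sq+\msg(\gamma)\), and the induction is complete.

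Finally, let \(0\le n\le\msg(\lambda)\), and take a minimal \(\mu\subset\lambda\) with \(\msg(\mu)\ge n\).
By minimality, \(\mu\) is full and \(|\mu|\ge n\).
If \(|\mu|>n\), then Theorem \ref{thm:sat} gives \(\nu\subsetneq\mu\) with \(\psi(\nu)=n\).
But then \(\msg(\nu)=F(\nu)\ge n\), a contradiction. Thus \(|\mu|=n\).
\end{proof}

\section{Proof of Lemma \ref{lem:key}}
\subsection{Outline}
Let \(N\) be the highest place in which \(g\) and \(\psi(\bA)\) differ. Put \(q=p^N\) and
\[
 t=\psi(\bA)_N-g_N\in\{1,\ldots,p-1\}.
\]
By \eqref{eq:digit}, a loop is available as long as the digit in place \(N\) is nonzero.
If \(N=0\), then \(t\) loops suffice, so we assume that \(N\ge1\).

Define \(d\in G\) by \(d_L=g_L-\psi(\bA)_L\). Then \(d_0\ne0\).
Lemma \ref{lem:sigma} attaches to \(d\) a permutation \(\sigma\) of the runners of each member of \(\bA\).
The vector \(e\) and the cycle length \(\ell\) are the same for all members.
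For displacements on several members, we add the corresponding values of \(\Delta\).

Suppose that we have made \(j\) moves whose types sum to \(t'\le t\), and whose displacement \(v\) satisfies \(\Delta(v)=d\).
Then \(t-t'\) loops bring the value of \(\psi\) to \(g\).
So it is enough to find such moves with
\begin{equation}\label{eq:budget}
 j+t-t'\le p-1.
\end{equation}
For \(t\le p-2\), we can afford a move of type \(0\).
For \(t=p-1\), we cannot, and we will choose two moves together by the pigeonhole principle.

\subsection{The cases \(t=1\) and \(t\le p-2\)}
\begin{lem}\label{lem:chain}
Let \(A\) be a Maya diagram, and let \(d\in G\) with \(d_0\neq0\).
Suppose that \(\ell\nmid w_q(A)\), or that \(p\nmid w_q(A)\) and the \(q\)-core of \(\lambda(A)\) is empty.
Then there is a sequence of at most two moves in \(A\) whose types sum to \(1\) and whose displacement \(v\) satisfies \(\Delta(v)=d\).
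If \(p=2\), then one move is enough.
\end{lem}

\begin{proof}
List the runners by height, and cut the list into maximal \emph{blocks} of consecutive runners with the same \(\kappa\).
We claim that \(\sigma\) does not preserve every block.

Suppose that it does. Then \(\ell\) divides the size of each block, and \(\ell\mid w_q(A)\) by \eqref{eq:digit}.
So we are under the second hypothesis, and the heights in each block are consecutive integers.
Consider a block whose size is not divisible by \(p\).
The classes modulo \(p\) that occur most often in it form a non-empty proper cyclic interval of \(\ZZ/p\ZZ\).
This interval is invariant under adding \(d_0\ne0\), which is impossible because it has a unique first element.
Thus \(p\) divides the size of each block, and \(p\mid w_q(A)\), a contradiction.

Hence there are adjacent runners \(P\) above \(P'\) with \(\kappa(P)\ne\kappa(P')\), such that \(\sigma\) does not preserve the set of runners above \(P'\).
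So some runner \(R\) satisfies
\[
 \hgt(R)\ge\hgt(P)>\hgt(P')\ge\hgt(\sigma R).
\]
If \(\kappa(R)\ne\kappa(\sigma R)\), make a move of type \(1\) from \(R\) to \(\sigma R\).
Otherwise, some \(T\in\{P,P'\}\) has \(\kappa(T)\ne\kappa(R)\), and \(T\) lies strictly between \(R\) and \(\sigma R\).
Make a move of type \(1\) from \(R\) to \(T\).
This raises \(T\) by \(q\), so Lemma \ref{lem:moves}(1) then gives a move of type \(0\) from \(T\) to \(\sigma R\).
In both cases, the displacement is \([R\to\sigma R]\).

If \(p=2\), then \(\sigma\) is an involution without fixed points and \(w_q(A)\) is odd.
By \eqref{eq:digit}, some pair \(\{R,\sigma R\}\) has two different cores, and we move from its upper runner to its lower one.
\end{proof}

Since \(\psi(\bA)_N\ne0\), some member \(A\) of \(\bA\) has \(p\nmid w_q(A)\).
If \(p=2\), then Lemma \ref{lem:chain} finishes the proof. From now on, let \(p\ge3\).

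\medskip\noindent
\textbf{Case 1: \(2\le t\le p-2\).}
If \(\ell\mid w_q(A)\), we begin with a loop in \(A\); this leaves \(d\) unchanged and makes \(\ell\nmid w_q(A)\).
We then apply Lemma \ref{lem:chain}.
We have \(t'\le2\) and \(j\le t'+1\), so \eqref{eq:budget} holds.

\medskip\noindent
\textbf{Case 2: \(t=1\).}
If Lemma \ref{lem:chain} applies to \(A\), then two moves suffice.
Suppose that it does not. Then \(\ell\mid w_q(A)\), and the \(q\)-core of \(\lambda(A)\) is non-empty.
Since \(1<\ell<p\), the integer \(p\) is composite, so we may use three moves.
Moreover \(d_0\ne-1\), since otherwise \(e\) would have order \(p\).

As \(|\lambda(A)|\ne qw_q(A)\), there is an \(L<N\) with \(w_{p^L}(A)\ne pw_{p^{L+1}}(A)\).
So some \(p^L\)-runner has a non-empty \(p\)-core.
By Lemma \ref{lem:moves}(3), with \(L\) in place of \(N\), one hook removal replaces \(\psi(A)\) by \(\psi(A)\ominus p^L\).
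It preserves \(w=w_q(A)\bmod p\).
The change that remains to be made in the low digits is \(d'=d+u\), where \(u\) is the unit vector of \(G\) in place \(L\).
We have \(d'_0\ne0\), and the vector attached to \(d'\) is \(e'=e+u\).
Since \(we=0\) and \(wu\ne0\), we get \(we'\ne0\).
Thus the order of \(e'\) does not divide \(w\), and Lemma \ref{lem:chain} finishes the task in two more moves.

\subsection{The case \(t=p-1\ge2\)}
Here \(\psi(\bA)_N=p-1\).
The \emph{cost} of a displacement is the least length of a sequence of moves of type \(1\) that starts from \(\bA\) and has this displacement.
Thus \([R\to R]\) has cost \(0\).
If \(R\) is above \(S\), then Lemma \ref{lem:moves} gives the following:
\begin{description}
\item[\textnormal{(C1)}] if \(\kappa(R)\ne\kappa(S)\), then \([R\to S]\) has cost at most \(1\);
\item[\textnormal{(C2)}] if \(R\) or \(S\) is marked, then \([R\to S]\) has cost at most \(2\).
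\end{description}
For (C2), when the two cores are equal, we first make a loop on \(R\).
These moves involve only \(R\) and \(S\), so the bounds can be added for disjoint sets of runners.

By \eqref{eq:budget}, we need a displacement \(v\) of cost at most \(p-1\) with \(\Delta(v)=d\).
We assume that there is none, and derive a contradiction in four steps.

\medskip\noindent
\textbf{Step 1: the marked runners.}
By (C2), if \(R\) is above \(\sigma R\), then neither is marked.
So every marked runner \(P\) satisfies
\begin{equation}\label{eq:middle}
 \hgt(\sigma^{-1}P)<\hgt(P)<\hgt(\sigma P).
\end{equation}
Following the cycle from \(\sigma P\) to \(\sigma^{-1}P\), we find \(R\) with \(\hgt(R)>\hgt(P)>\hgt(\sigma R)\).
Both \(R\) and \(\sigma R\) are unmarked.

If \(\kappa(P)\) has at least two rows, make a move of type \(1\) from \(P\) to \(\sigma R\).
This lowers \(P\) and leaves it marked, by Remark \ref{rem:row}. So we can continue with a move of type \(1\) from \(R\) to \(P\).
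If \(\kappa(P)\) has at least two columns, make the two moves in the opposite order.
Either way, \([R\to\sigma R]\) has cost at most \(2\), contrary to our assumption.

Hence \(\kappa(P)=(1)\) for every marked \(P\).
By \eqref{eq:digit}, the total number of marked runners is congruent to \(p-1\) modulo \(p\). In particular, it is at least \(p-1\).

\medskip\noindent
\textbf{Step 2: marked runners in two members.}
Suppose that two members \(A\) and \(A'\) of \(\bA\) have marked runners, and let \(P\) and \(P'\) be their highest marked runners.
Let \(n\) be the number of runners of \(A\) that are not above \(P\), and define \(n'\) in the same way for \(P'\).
We may assume that \(n\ge n'\).

The displacements \([P\to S]\), with \(S\) not above \(P\), give \(n\) distinct values of \(\Delta\).
The displacements \([R\to P']\), with \(R\) not below \(P'\), give \(q+1-n'\) distinct values.
Since \(n+(q+1-n')>|G|\), two such values, one of each kind, have sum \(d\).
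The second displacement has cost at most \(1\).
The first has cost at most \(2\), and at most \(1\) if \(P\) is the only marked runner of \(A\).
This is a contradiction if \(p\ge4\), or if no member has two marked runners.

Two situations remain: \(p\ge4\) and all marked runners belong to one member, or \(p=3\) and some member has at least two marked runners.

\medskip\noindent
\textbf{Step 3: \(p\ge4\).}
Let \(E\) be the set of marked runners, all of which belong to \(A\).
Let \(P\) be the highest and \(P'\) the lowest of them, and let \(I\) be the set of runners strictly between the two.
Then \(|I|\ge|E\cap I|=|E|-2\ge1\).

Put \(d'=d-\Delta([P\to P'])\). By (C2), \(d'\ne0\).
Apply Lemma \ref{lem:sigma} to \(d'\) and to a diagram obtained from \(A\) by the displacement \([P\to P']\).
We get a permutation \(\tau\), all of whose cycles have the same length \(\ell'>1\) dividing \(p\).
For every runner \(R\), it satisfies
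\[
 \Delta\bigl([P\to\tau R]+[R\to P']\bigr)=\Delta\bigl([P\to P']+[R\to\tau R]\bigr)=d.
\]
With respect to the heights in \(A\), let
\[
 U=\{R:\hgt(R)\ge\hgt(P'),\ R\ne P\},\qquad V=\{S:\hgt(S)\le\hgt(P),\ S\ne P'\}.
\]
Then \(|U|+|V|=q+|I|\), so at least \(|I|\) runners \(R\in U\) have \(\tau R\in V\).
For each of them, the sets \(\{P,\tau R\}\) and \(\{R,P'\}\) are disjoint.
By (C1) and (C2), the displacement \([P\to\tau R]+[R\to P']\) has cost at most \(4\).
Its cost is at most \(3\) unless both \(R\) and \(\tau R\) belong to \(E\cap I\).

This is a contradiction if \(p\ge5\).
If \(p=4\), then all of these runners \(R\), together with their images, lie in \(E\cap I\).
There are at least \(|E\cap I|\) of them, so \(\tau\) preserves \(E\cap I\).
Thus \(\ell'\in\{2,4\}\) divides \(|E|-2\), whereas \(|E|\equiv3\pmod4\).

\medskip\noindent
\textbf{Step 4: \(p=3\).}
We work in a member \(A\) with at least two marked runners.
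For \(1\le L\le N\), every orbit of \(\sigma\) on the classes modulo \(3^L\) has size \(3\), and for \(L=1\) there is just one orbit.
By \eqref{eq:middle}, each cycle of runners contains at most one marked runner.
Choose \(M\) maximal such that there are distinct marked runners \(P\) and \(P'\) whose classes modulo \(3^M\) lie in the same orbit. Then \(1\le M<N\).

Let \(C\) and \(C'\) be the classes of \(P\) and \(P'\) modulo \(3^{M+1}\).
By maximality, the four classes \(C\), \(\sigma C\), \(C'\), \(\sigma C'\) are distinct, and they contain no marked runners other than \(P\) and \(P'\).
Each consists of \(n=3^{N-M-1}\) runners.
Since \(n\) is odd, one of the sets
\[
 \{[P\to S]:S\subset\sigma C,\ S\text{ below }P\},\qquad
 \{[S\to P]:S\subset\sigma C,\ S\text{ above }P\}
\]
has more than \(n/2\) elements.
Denote it by \(\mathcal U\), and call it \emph{forward} if it is the first set and \emph{backward} if it is the second.
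Define \(\mathcal U'\) in the same way from \(P'\) and \(C'\).
If one of the two is forward, we may assume that \(\mathcal U\) is. In that case, we replace \(\mathcal U'\) by a larger one of the sets
\[
 \{[P'\to S]:S\subset C',\ S\text{ not above }P'\},\qquad
 \{[S\to P']:S\subset C',\ S\text{ not below }P'\},
\]
whose sizes add up to \(n+1\).
In all cases \(|\mathcal U|+|\mathcal U'|>n\), and \(v+v'\) has cost at most \(2\) for \(v\in\mathcal U\) and \(v'\in\mathcal U'\).

We claim that \(\Delta_L(v+v')=d_L\) for \(0\le L\le M\).
If \(\mathcal U\) is forward, then \(v+v'\) and \([P\to\sigma P]\) have the same sums over the classes modulo \(3^{M+1}\), and the claim follows.
If both sets are backward, then the linear term in \eqref{eq:Delta} is \(-2e_L=e_L\).
The quadratic term vanishes for \(L=0\).
For \(1\le L\le M\), the sums of \(v+v'\) over the three classes modulo \(3^L\) in the common orbit are \((2,-2,0)\) or \((1,-1,0)\), in some order.
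Half the sum of their squares is \(1\) modulo \(3\), so \(\Delta_L(v+v')=e_L-1=d_L\).

For \(M<L<N\), the displacements \(v\) and \(v'\) are supported on different classes modulo \(3^L\). Hence \(\Delta_L(v+v')=\Delta_L(v)+\Delta_L(v')\).
On each of \(\mathcal U\) and \(\mathcal U'\), the map \(\Delta\) is injective and \(\Delta_0,\ldots,\Delta_M\) are constant.
So \((\Delta_L)_{M<L<N}\) maps each of these sets injectively into a group of order \(n\).
By the pigeonhole principle, some \(v\) and \(v'\) satisfy \(\Delta_L(v+v')=d_L\) for \(M<L<N\) as well.
This contradiction completes the proof of Lemma \ref{lem:key}.\qed

\section{Proofs of Lemmas \ref{lem:realize} and \ref{lem:large}}
\subsection{Proof of Lemma \ref{lem:realize}}
Let \(x=c^q(\lambda)-c^q(\nu)-s\ge0\). If \(x=0\), take \(\mu=\lambda\).
Otherwise, it is enough to find a removable node of \(\lambda\) whose residue \(i\) has \(x_i>0\).
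Indeed, removing it preserves the hypotheses, and we can use induction on \(|\lambda|\).
If \(x\) has no zero entry, then any removable node will do.

Otherwise, let \(J=\{a,a+1,\ldots,b\}\) be a maximal cyclic interval of residues on which \(x\) is positive.
For a partition \(\pi\), let \(\chi(\pi)\) be the number of addable nodes with residue in \(J\) minus the number of removable nodes with residue in \(J\).
By \eqref{eq:addrem},
\[
 \chi(\lambda)-\chi(\nu)=\sum_{i\in J}(x_{i-1}-2x_i+x_{i+1})=-x_a-x_b\le-2.
\]
We claim that \(\chi(\nu)\le1\). This is clear if \(\nu=\emptyset\).
If \(\nu\ne\emptyset\), then \(c^q_j(\nu)=x_j=0\), and we may take \(0<j<q\).
All addable and removable nodes of \(\nu\) lie on diagonals \(n\) with \(j-q\le n\le j\).
Since \(j\notin J\), the diagonals in this range with residue in \(J\) form an interval.
The sum of the left-hand side of \eqref{eq:addrem} over this interval telescopes, which proves the claim.
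Therefore \(\chi(\lambda)<0\), and the required node exists.\qed

\subsection{Proof of Lemma \ref{lem:large}}
In this subsection, \(Q\) ranges over the powers of \(p\) with \(p\le Q\le q\).
Let \(\varepsilon_n\) be the unit vector indexed by the residue of \(n\) modulo \(q\).
For \(y\in\ZZ^{\ZZ/q\ZZ}\), let \(\bar y\) be the vector obtained by summing \(y\) over the classes modulo \(Q\), and put
\[
 E_Q(y)=\bar y_0-\frac12\sum_{i\in\ZZ/Q\ZZ}(\bar y_i-\bar y_{i+1})^2.
\]
If \(c^q(\pi)=y+p\), then \(w_Q(\pi)=pq/Q+E_Q(y)\) by \eqref{eq:weight}.
Suppose in addition that \(pq-p\le|\pi|<pq\) and \(E_Q(y)=-1\) for all \(Q\).
Then \(w_{p^L}(\pi)=\lfloor|\pi|/p^L\rfloor\) for all \(L\), so \(\pi\) is full.
We will use the equality \(E_Q(y)=-1\) in the following three cases, where it is immediate:
\begin{enumerate}
\item[(a)] all entries of \(\bar y\) are \(-1\);
\item[(b)] \(\bar y=-\one_J\) for a non-empty cyclic interval \(J\) with \(0\notin J\);
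\item[(c)] \(\bar y=\one_{\{0\}}-\one_J\) for a non-empty cyclic interval \(J\) disjoint from \(\{-1,0,1\}\).
\end{enumerate}

\medskip\noindent
\textbf{Step 1: a subpartition of size \(pq\).}
By Lemma \ref{lem:realize}, \(\lambda\) contains a partition \(\mu\) with \(c^q_i(\mu)=p\) for all \(i\).
If \(\mu\) has a removable node on a diagonal not divisible by \(p\), then removing it gives a full partition of size \(pq-1\), by (b).

Suppose that \(\mu\) has no such node.
The vector \(c^p(\mu)\) is constant. So summing \eqref{eq:addrem} over a nonzero class modulo \(p\) shows that \(\mu\) has no addable node on such a diagonal either.
Its Maya diagram of charge \(0\) is then a union of intervals \(\{pn,\ldots,pn+p-1\}\).
This means that \(\mu\) arises from a partition \(\bar\mu\) by replacing each node with a \(p\times p\) square.
Since \(c^q_{pi}(\mu)=p\,c^{q/p}_i(\bar\mu)\), the partition \(\bar\mu\) has exactly one node of each residue modulo \(q/p\). Therefore
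\begin{equation}\label{eq:hook}
 \bar\mu=(a+1,1^b),\qquad a+b+1=q/p.
\end{equation}

In this case \(\mu\) contains a full partition of size \(pq-p\).
If \(q=p\), remove the last row and use (a).
If \(q>p\), then \(p\nmid a+b\), and after transposing we may assume that \(p\nmid a\).
Remove the last \(p\) nodes of row \(p\), which lie on the diagonals \(pa-p+1,\ldots,pa\).
Then use (a) for \(Q=p\) and (b) for \(Q>p\).
We conclude that \(\msg(\lambda)\ge pq-p\) in all cases.

\medskip\noindent
\textbf{Step 2: the exceptional partitions.}
Suppose that (E1) holds.
Then \(|\lambda|=pq\), so \(\lambda=\mu\), and \(\psi(\lambda)=0\) by \eqref{eq:weight}.
Assume that \(\pi\subset\lambda\) has \(pq-p<\psi(\pi)<pq\).
Then \(p\nmid|\pi|\), so the \(p\)-core of \(\pi\) has a node of residue \(0\).
Also, \(\pi\) misses some removable node of \(\lambda\), and that node has residue \(0\) modulo \(p\).
Hence
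\[
 \lfloor\psi(\pi)/p\rfloor\le w_p(\pi)\le c^p_0(\pi)-1\le c^p_0(\lambda)-2=q-2,
\]
a contradiction. Thus \(F(\lambda)\le pq-p\).

Suppose that (E2) holds, say with two rows.
Every \(\pi\subset\lambda\) is represented by two coins \(x\ne y\) with \(x,y\le H(\lambda)<2q\).
Welter's formula for two coins \cite{Welter} gives \(\psi(\pi)=(x\oplus y)-1\le2q-2\).
Thus again \(F(\lambda)\le pq-p\).
Together with Step 1, this proves the lemma in the exceptional cases.

\medskip\noindent
\textbf{Step 3: the other partitions.}
Suppose that neither (E1) nor (E2) holds.
By Step 1, we may assume that \(\mu\) is given by \eqref{eq:hook}.
Then \(\lambda\ne\mu\), so \(\lambda\) contains an addable node \(z\) of \(\mu\).
Up to transposition, there are three possibilities:
\begin{enumerate}
\item[(i)] \(z=(p(b+1)+1,\,1)\), where \(a>0\) or \(a=b=0\);
\item[(ii)] \(z=(p+1,\,p+1)\), where \(a,b>0\);
\item[(iii)] \(z=(1,\,q+1)\), where \(a>0\) and \(b=0\).
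\end{enumerate}
If \(p=2\) in (ii), then \(a+b\) is odd, and after transposing we may assume that \(a\) is even.
If \(p=2\) in (iii), then \(\mu=(q,q)\). Since (E2) fails, \(\lambda\) also contains \((3,1)\), and we use (i) instead.
So we may assume that \(p\ge3\) in (iii).

Form \(\pi\) from \(\mu\) by adding \(z\) and deleting the nodes \((p,\,p(a+1))\) and \((p-1,\,p(a+1))\).
In each case the two deleted nodes can be removed from \(\mu\), and neither is immediately above or to the left of \(z\).
So \(\pi\) is a subpartition of \(\lambda\) of size \(pq-1\).
The deleted nodes lie on the diagonals \(pa\) and \(pa+1\). Write \(c^q(\pi)=y+p\).

In (i), the node \(z\) lies on the diagonal \(pa-q\). So \(y=-\varepsilon_{pa+1}\), and (b) applies for all \(Q\).

In (ii) and (iii), we have \(y=\varepsilon_0-\varepsilon_{pa}-\varepsilon_{pa+1}\).
If \(Q\mid pa\), then (b) applies with \(J=\{1\}\).
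If \(Q\nmid pa\), then the remainder of \(pa\) modulo \(Q\) lies between \(p\) and \(Q-p\).
For \(p=2\), it lies between \(4\) and \(Q-4\), because \(a\) is even.
So (c) applies with \(J=\{pa,pa+1\}\).

Therefore \(\pi\) is full, and the proof is complete.\qed

\begin{thebibliography}{99}
\bibitem{APS} A. Ayyer, A. Prasad and S. Spallone, Odd partitions in Young's lattice, \emph{S\'em. Lothar. Combin.} 75 (2016), Article B75g.
\bibitem{Conway} J. H. Conway, \emph{On Numbers and Games}, second edition, A K Peters, 2001.
\bibitem{Fayers} M. Fayers, Weights of multipartitions and representations of Ariki--Koike algebras, \emph{Adv. Math.} 206 (2006), 112--144.
\bibitem{GLM} E. Giannelli, S. Law and S. Martin, On the \(p'\)-subgraph of the Young graph, arXiv:1707.00366.
\bibitem{Irie} Y. Irie, \(p\)-Saturations of Welter's game and the irreducible representations of symmetric groups, \emph{J. Algebraic Combin.} 48 (2018), 247--287. Section numbers refer to arXiv:1604.07214.
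\bibitem{IrieRIMS} Y. Irie, The branching rule for symmetric groups and \(p\)-core towers (in Japanese), \emph{RIMS K\^oky\^uroku} 2075.
\bibitem{IrieCalm} Y. Irie, A base-\(p\) Sprague-Grundy type theorem for \(p\)-calm subtraction games: Welter's game and representations of generalized symmetric groups, arXiv:1912.12573.
\bibitem{Macdonald} I. G. Macdonald, On the degrees of the irreducible representations of symmetric groups, \emph{Bull. London Math. Soc.} 3 (1971), 189--192.
\bibitem{Olsson} J. B. Olsson, \emph{Combinatorics and Representations of Finite Groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at GH Essen 20, 1993.
\bibitem{Sato} M. Sato, On Maya game (in Japanese, notes by H. Enomoto), \emph{S\=ugaku no Ayumi} 15 (1970), 73--84.
\bibitem{Welter} C. P. Welter, The theory of a class of games on a sequence of squares, in terms of the advancing operation in a special group, \emph{Indag. Math.} 16 (1954), 194--200.
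\end{thebibliography}
\end{document}
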